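\documentclass[fleqn,12pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.5cm]{geometry}

\title{A limit on the hard pomeron in soft diffraction\\
for every monotonic unitarisation scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the coupling of the hard pomeron to protons without choosing a
unitarisation formula. If the amplitude is any increasing function of the
two-pomeron Born term of Cudell et al., the LHC total cross sections give
$H_p<0.015$ GeV$^{-2}$ at 95\% confidence level, against the
$0.10\pm0.02$ GeV$^{-2}$ extracted from soft forward data. We also derive weaker
limits for general form factors and for general mixing of the two exchanges.
\end{abstract}

The hard pomeron entered Regge phenomenology in 1998, when Donnachie and
Landshoff fitted the HERA structure function with two vacuum poles, one of them
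with an intercept near 1.4 \cite{DL98}. Cudell, Lengyel, Martynov and Selyugin
then found a similar pole in total cross sections and in the ratio $\rho$ of the
real to the imaginary part of forward amplitudes \cite{CMSL,review}. For
$5\leq\sqrt s\leq100$ GeV, the pomeron part of their $pp$ cross section is
$\sigma_o+\sigma_h$, with $\sigma_o=S_ps^{\epsilon_o}$,
$\sigma_h=H_ps^{\epsilon_h}$ and
\begin{equation}
\label{fit}
\epsilon_o=0.0728,\quad S_p=56.2,\quad
\epsilon_h=\alpha_h(0)-1=0.45\pm0.01,\quad H_p=0.10\pm0.02 ,
\end{equation}
where $s$ is in GeV$^2$ and the couplings are in GeV$^{-2}$. From factorisation
and the $\gamma\gamma$ data, they argued \cite{review} that their ratio
$H_p/S_p=1.8\times10^{-3}$ is an upper limit, and that the ratio
$5.7\times10^{-4}$ of \cite{DL04} is a lower one. Collider data could not settle
the matter. Much smaller limits \cite{C99} apply only to a pole that is never
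unitarised, whereas (\ref{fit}) reaches the black-disk limit near 400 GeV and
must then be modified in an unknown way.

Later studies have dealt with this by choosing a formula. Saturation and eikonal
models with a hard pomeron predicted about 150 mb at the LHC \cite{CS}, far more
than was measured. With single and double exchanges, the LHC data first seemed
to require a hard pomeron, and were then found to allow one without needing it
\cite{DL13}. One eikonal model finds no trace of it \cite{Sel}, and another
makes use of it \cite{God}. In photoproduction its coupling is compatible with
zero \cite{Brit}. Fits of this kind can be very restrictive, but each hadronic
result holds for one scheme only. General unitarisation maps were considered
recently by Li \cite{Li}, who used the diffractive dip to test the shape of a
single-scale opacity. We know of no limit on the hard pomeron that holds for all
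such maps.

We obtain one here, in three steps:
\\ $\bullet$ We follow the contours of constant amplitude in impact-parameter
space. Unitarisation changes the value attached to a contour, but not the speed
at which it expands. This idea underlies the asymptotic arguments of Heisenberg
and Froissart \cite{HF}, and we turn it into an exact inequality at finite
energy.
\\ $\bullet$ We compare this inequality with the rise of $\sigma_{tot}$ from 7 to
13 TeV and, separately, with $\rho$ at 13 TeV.
\\ $\bullet$ We relax the assumptions on form factors, slopes and mixing.
\\ No fit is involved: all the numbers follow from closed formulae and published
results.

Let $y=\log s$ and $A=\pi b^2$, with $b$ the impact parameter. We normalise the
absorptive part $h(y,A)$ of the amplitude so that a black disk has $h=1$. The
total cross section is then $\sigma(y)=2\int_0^\infty h\,dA$. A pole with the $t$
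dependence $\exp(R_i^2t)$, where $R_i^2=\beta_i+\alpha_i'y$, gives the Born term
\begin{equation}
\label{born}
\chi_i(y,A)=\frac{\sigma_i(y)}{2a_i(y)}\,e^{-A/a_i(y)},\qquad
a_i=4\pi R_i^2,\qquad i=o,h .
\end{equation}
Unless otherwise stated we take the central intercepts of (\ref{fit}), and the
values $\beta_o=\beta_h=4$, $\alpha_o'=0.25$ and $\alpha_h'=0.1$ GeV$^{-2}$ used
in \cite{CMSL}. We neglect meson trajectories, which contribute less than 0.1 mb
above 7 TeV. The schemes that we consider first are
\begin{equation}
\label{scheme}
h=F(\chi),\qquad \chi=\chi_o+\chi_h,\qquad F\ \mbox{non-decreasing},\qquad F(0)=0 .
\end{equation}
They include the eikonal, the $U$ matrix, sharp saturation and the interpolations
of \cite{CPS}. They also include all Good--Walker sums \cite{GW} of the form
$\sum_kP_k(1-e^{-w_k\chi})$. We do not require $h\leq1$. As in \cite{CMSL}, we
unitarise the absorptive part and obtain the real part from a dispersion
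relation.\footnote{If $F$ acts on the complex Born term instead, our argument
applies at imaginary $s$, where that term is real. There $\sigma$ is replaced by
its average with weight $1/(\pi\cosh(y-y'))$. This changes $\sigma$ by a constant
if it is quadratic in $y$, and by about 1\% if it grows as $s^{0.1}$. We
therefore expect nearly the same limits, but this is only an estimate.}

As $F$ can absorb the normalisation of $\chi$, the quantity to be bounded is
$r(y)=\sigma_h/\sigma_o$. We label 7 and 13 TeV by the indices 1 and 2, so that
$y_1=17.707$ and $\Delta\equiv y_2-y_1=1.238$. The areas are $a_{o1}=41.23$,
$a_{o2}=42.75$, $a_{h1}=28.24$ and $a_{h2}=28.84$ mb. We have
$r_1=796\,H_p/S_p$, which equals 1.42 for the fit (\ref{fit}).

Suppose that every contour of the Born term gains an area of at least $d$ between
the two energies:
\begin{equation}
\label{shift}
\chi(y_2,A+d)\geq\chi(y_1,A)\qquad\mbox{for all }A\geq0 .
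\end{equation}
Applying $F$ gives $h(y_2,A+d)\geq h(y_1,A)$. As $h$ does not increase with $A$,
we also have $h(y_2,A)\geq h(y_2,d)\geq h(y_1,0)$ for $A\leq d$. Integrating over
the two regions, we obtain
\begin{equation}
\label{rise}
\sigma(y_2)-\sigma(y_1)\geq2d\,h(y_1,0).
\end{equation}
Condition (\ref{shift}) does not involve $F$, and (\ref{rise}) relates $d$ to
measured quantities only.

It remains to find the values of $r_1$ for which (\ref{shift}) holds. We define
\begin{equation}
p=\frac{a_{o1}}{a_{o2}}\,e^{\epsilon_o\Delta-d/a_{o2}},\quad
q=\frac{a_{h1}}{a_{h2}}\,e^{\epsilon_h\Delta-d/a_{h2}},\quad
\mu_i=\frac1{a_{i1}}-\frac1{a_{i2}},\quad
\nu=\frac1{a_{h1}}-\frac1{a_{o1}} .
\end{equation}
After division by $\chi_o(y_1,A)$, condition (\ref{shift}) reads
\begin{equation}
\label{cond}
r_1\,\frac{a_{o1}}{a_{h1}}\,e^{-\nu A}\left(qe^{\mu_hA}-1\right)
\geq1-pe^{\mu_oA}.
\end{equation}
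The case of interest is $p<1<q$. Let $L=(1-p)/(p\mu_o)$ and
$\gamma=q\mu_h/(q-1)$. The left-hand side of (\ref{cond}) is positive and the
right-hand side is at most $(1-p)(1-A/L)$, so only $A\leq L$ matters. In that
range, the concavity of the logarithm gives
\[
qe^{\mu_hA}-1\geq(q-1)(1+\gamma A)\geq(q-1)(1+\gamma L)^{A/L}.
\]
We set $u=A/L$ and introduce
\begin{equation}
\label{E}
E(x)\equiv\max_{0\leq u\leq1}(1-u)e^{xu}=
\begin{cases}1,&x\leq1,\\ e^{x-1}/x,&x>1.\end{cases}
\end{equation}
It follows that (\ref{rise}) holds in every scheme (\ref{scheme}) as soon as
\begin{equation}
\label{rstar}
r_1\geq r_*(d)\equiv\frac{a_{h1}}{a_{o1}}\,\frac{1-p}{q-1}\,E(x),\qquad
x=\nu L-\log(1+\gamma L).
\end{equation}

We now turn to the data. At 7 and 13 TeV, ATLAS finds $95.35\pm1.36$ and
$104.7\pm1.1$ mb \cite{ATLAS}, and TOTEM finds $98.0\pm2.5$ and $110.6\pm3.4$ mb
\cite{TOTEM}. As the two normalisations differ, we take the rise within each
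experiment, treating the errors as uncorrelated. The results, $9.35\pm1.75$ and
$12.6\pm4.2$ mb, agree. Their weighted mean, which is dominated by ATLAS,
is\footnote{If one adds the 8 TeV points, $96.07\pm0.92$ and $101.7\pm2.9$ mb,
and assumes a linear dependence on $y$, the mean becomes $10.4\pm1.4$ mb and the
upper limit 12.8 mb.}
\begin{equation}
\label{data}
\sigma(y_2)-\sigma(y_1)=9.8\pm1.6\ \mbox{mb},
\end{equation}
so that the rise is below 12.6 mb at 95\% confidence level (CL). The
Fourier--Bessel transform of the TOTEM elastic data at 7 TeV gives
$h(y_1,0)=0.95$, for an amplitude that is mainly imaginary in the diffraction
cone (\cite{FGPPS}, Table IV). This becomes 0.90 in the ATLAS normalisation, and
we use the lower value. An uncertainty of a few per cent on it matters little
next to the 16\% error in (\ref{data}).

Hence (\ref{shift}) must fail for $d=12.6/1.8=7$ mb. For this $d$ we find
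$p=0.8961$, $q=1.3407$, $L=135$ mb and $x=1.17$, so that $r_*=0.212$. Our main
result is that, for every scheme (\ref{scheme}) and at 95\% CL,
\begin{equation}
\label{main}
H_p/S_p<2.7\times10^{-4},\qquad\mbox{i.e.}\qquad
H_p<0.015\ \mbox{ for }\ S_p=56.2 .
\end{equation}
This is almost seven times below the upper limit of \cite{review}, and two times
below the lower one. For the central values (\ref{fit}) we may take $d=11.5$ mb,
as then $p=0.8066$, $q=1.1470$, $x=2.15$ and $r_*=1.33$. These values thus force
a rise of at least 20.7 mb, more than six standard deviations above (\ref{data}).

The limit is within 10\% of the best that these inputs allow. Indeed, let $F$ be
a step of height 0.9, placed so that the amplitude at 7 TeV is a disk of area
53 mb. This reproduces both $h(y_1,0)$ and $\sigma(y_1)$. At $A=53$ mb,
(\ref{cond}) is an equality for $r_1=0.195$, and the rise is then exactly
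12.6 mb.

The table shows how the limit depends on the Born parameters. We take $d=7$ mb
and $\alpha_h'=0.1$ GeV$^{-2}$, and give $\alpha_o'$ and $\beta_i$ in GeV$^{-2}$.
\begin{center}
\begin{tabular}{cccccccccc}
\hline
&$\epsilon_o$&$\alpha_o'$&$\beta_o$&$\epsilon_h$&$\beta_h$&$p$&$q$&$x$&$r_*$\\
\hline
(a)&0.0728&0.25 &4&0.45 &4 &0.8961&1.3407&1.17&0.212\\
(b)&0.0667&0.30 &4&0.452&4 &0.9010&1.3440&1.44&0.193\\
(c)&0.11  &0.165&4&0.45 &4 &0.9106&1.3407&$<1$&0.219\\
(d)&0.0728&0.25 &2&0.45 &4 &0.8443&1.3407&$<1$&0.411\\
(e)&0.0728&0.25 &0&0.45 &4 &0.7562&1.3407&$<1$&0.933\\
(f)&0.0728&0.25 &4&0.45 &2 &0.8961&1.1706&3.09&0.712\\
(g)&0.0728&0.25 &4&0.45 &20&0.8961&1.6260&$<1$&0.429\\
(h)&0.0728&0.25 &4&0.33 &4 &0.8961&1.1556&$<1$&0.458\\
\hline
\end{tabular}
\end{center}
Line (b) has the trajectories of \cite{DL04}, whose couplings give $r_1=0.53$.
Line (c) has the soft trajectory of the later fit in \cite{DL13}. Lines (d) to
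(g) vary the radii, the last one having the forward slope of the hard form factor
of \cite{CLM}. In all these cases $r_1=1.42$ is excluded. Line (h) bounds the
intercept. The fit (\ref{fit}) has $r=0.057$ at 100 GeV, and a pole of this
strength with $\epsilon_h=0.33$ has $r_1=0.51>r_*$. A larger $\epsilon_h$
increases both $r_1$ and $q$ in (\ref{cond}), so such a pole must have
\begin{equation}
\alpha_h(0)<1.33 .
\end{equation}

One may object that rescattering is already present at 100 GeV, so that
(\ref{fit}) gives effective rather than bare couplings. For concave $F$, as in
the eikonal, $U$-matrix, saturation and Good--Walker schemes, this does not
help. The ratio $F(\chi)/\chi$ is then non-increasing, and
\begin{equation}
\int\left[F(\chi_o+\chi_h)-F(\chi_o)\right]dA
\leq\int\frac{F(\chi_o)}{\chi_o}\,\frac{\chi_h}{\chi_o}\,\chi_o\,dA
\leq r\int F(\chi_o)\,dA .
\end{equation}
The last step is Chebyshev's integral inequality for the weight $\chi_o\,dA$, as
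the first ratio increases with $A$ and the second decreases. By (\ref{main}), the
hard pomeron then adds less than 0.9\% to the soft cross section at 100 GeV,
instead of 5.7\%. Larger bare intercepts do not weaken this. For $\epsilon_h$,
it is clear from (\ref{cond}). For $\epsilon_o$, the limit at 100 GeV is
$r_*e^{-8.50(\epsilon_h-\epsilon_o)}$, and
$\partial\log r_*/\partial\epsilon_o\leq-p\Delta/(1-p)<-10$, because $x$
decreases with $L$ when $\nu>\gamma$.

The real part provides a second limit. For a crossing-even amplitude, and up to
terms that vanish as a power of $s$, the dispersion relation can be integrated by
parts into Bode's form \cite{Bode}:
\begin{equation}
\label{bode}
\rho\sigma(y_2)=\frac1\pi\,{\rm P}\!\!\int\frac{\sigma(y)\,dy}{\sinh(y-y_2)}
=\frac1\pi\int\frac{d\sigma}{dy}\,\log\coth\frac{|y-y_2|}2\,dy .
\end{equation}
The last kernel is positive. We thus need only lower bounds on $d\sigma/dy$, and
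no extrapolation of the data beyond the LHC. With $a_i'=4\pi\alpha_i'$ and
$v_i=\epsilon_ia_i-a_i'$, we have for any constant $v$
\[
\left(\partial_y+v\,\partial_A\right)\chi
=\sum_i\frac{\chi_i}{a_i}\left(v_i-v+\frac{a_i'}{a_i}A\right).
\]
If this is non-negative for all $A$ in some range of $y$, then (\ref{shift})
holds there with $d=v\,\delta y$ over any interval $\delta y$, and (\ref{rise})
gives $d\sigma/dy\geq2v\,h(y,0)$. Both $v_i$ are positive for $y\geq0$, so we can
always take $v=0$, and neither $\sigma$ nor $h(y,0)$ ever decreases. For
$v_o<v<v_h$, we drop the positive term $a_h'A/a_h$ and use (\ref{E}) to get the
sufficient condition
\begin{equation}
\label{local}
r(y)\geq\left(\frac{a_h}{a_o}\right)^2\frac{v-v_o}{v_h-v}\,E(\tilde x),\qquad
\tilde x=\left(\frac{a_o}{a_h}-1\right)\frac{v-v_o}{a_o'} .
\end{equation}
At $y_1$ we have $v_o=1.78$ and $v_h=12.22$ mb, and the right-hand side is 0.157
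for $v=4.4$ mb. At $y_2$ we have $v_o=1.89$ and $v_h=12.49$ mb, and it is 0.252
for $v=5.5$ mb. As $r_2=1.595\,r_1$, both conditions are met if $r_1\geq0.16$.

Each condition then holds at all higher energies, until $v_o$ exceeds $v$ and it
is no longer needed. Indeed, the factors in front of $E$ decrease with $y$.
Moreover $a_o/a_h-1=0.15y/(4+0.1y)$, so that $\tilde x<4.5$ and
$d\log\tilde x/dy<1/y<0.06$. Hence $d\log E/dy<3.5\times0.06=0.21$, whereas
$d\log r/dy=0.377$.

The kernel of (\ref{bode}), with its factor $1/\pi$, integrates to $\pi/4=0.785$
above $y_2$. Between $y_1$ and $y_2$ it integrates to
$\pi/4-(2/\pi)\sum_{n\ \rm odd}e^{-n\Delta}/n^2=0.599$. Thus $r_1\geq0.16$
implies
\[
\rho\sigma(y_2)\geq1.8\,(0.599\times4.4+0.785\times5.5)\ \mbox{mb}=12.5\ \mbox{mb}.
\]
The ATLAS value $\rho=0.098\pm0.011$ \cite{ATLAS} gives $\rho\sigma<12.2$ mb at
95\% CL, so that $r_1<0.16$, or
\begin{equation}
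\label{second}
H_p<0.012\ \mbox{ for }\ S_p=56.2 .
\end{equation}
This assumes, as in \cite{CMSL}, that there is no odderon at $t=0$. As the
extraction of $\rho$ is also debated \cite{DL19}, we regard (\ref{main}) as the
safer limit.

Exponential form factors are too simple to describe the dip region \cite{Li}, and
the two pomerons need not be unitarised through their sum. We therefore consider
a second class of models. Each $\chi_i$ is now any positive superposition of
terms (\ref{born}) with intercept $1+\epsilon_i$ and arbitrary slopes
$\alpha'\geq0$. We only require that, between 7 and 13 TeV, every term has
$a\geq a_*=28.2$ mb, which is the area of the hard pomeron above. We take
$h=F(\chi_o,\chi_h)$, with $F(0,0)=0$ and with derivatives
$W_i=\partial F/\partial\chi_i$ that are non-negative and non-increasing in both
arguments. This says that each exchange screens itself and the other, by any
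amount. We use $h(y,0)\geq0.9$ over the whole interval, as the measured value
grows to about 1 at 13 TeV \cite{KMR}.

The contribution of each pomeron can be measured by the response of $\sigma$ to
its coupling,
\[
K_h\equiv H_p\frac{\partial\sigma}{\partial H_p}=2\int W_h\chi_h\,dA,\qquad
K_o\equiv S_p\frac{\partial\sigma}{\partial S_p}=2\int W_o\chi_o\,dA ,
\]
which reduces to $\sigma_i$ for a simple pole. The $W_i$ are non-decreasing
functions of $A$. Hence, for $g=e^{-A/a}/a$,
\[
\int W_i\,\frac{\partial g}{\partial a}\,dA
=\frac1{a^2}\int\left[W_i(A)-W_i(a)\right](A-a)\,g\,dA\geq0 .
\]
The slopes can thus only increase the growth of $\sigma$, and
$d\sigma/dy\geq\epsilon_oK_o+\epsilon_hK_h$. We also have
$h(y,0)=\sum_i\int W_i|\partial_A\chi_i|\,dA\leq(K_o+K_h)/(2a_*)$. Eliminating
$K_o$, we obtain
\begin{equation}
\label{mix}
\frac{d\sigma}{dy}\geq2\epsilon_oa_*h(y,0)+(\epsilon_h-\epsilon_o)K_h .
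\end{equation}
By (\ref{data}), the mean of $K_h$ between $y_1$ and $y_2$ is below 18 mb at 95\%
CL, whatever the mixing. The pole (\ref{fit}) gives 150 mb.

If $F$ depends only on $\chi_o+\chi_h$, so that $W_o=W_h=W$, this again bounds
the bare coupling. Let $\xi=A/a_*$ and $I=\int We^{-\xi}d\xi$. Let the $j$th term
of $\chi$ have cross section $\sigma_j$ and area $a_*/z_j$, with $0<z_j\leq1$. As
$W$ is non-decreasing, $\int Wz_je^{-z_j\xi}d\xi\geq I$, so that
$K_h\geq\sigma_hI$. Writing $\sigma=2\int A\,|\partial_Ah|\,dA$, we also find
\begin{equation}
\label{seven}
2a_*h(y,0)-\frac\sigma7
=\sum_j\sigma_j\int W\left(1-\frac\xi7\right)z_j^2e^{-z_j\xi}d\xi
\leq(\sigma_o+\sigma_h)\,I .
\end{equation}
Here we used $(1-\xi/7)z^2e^{(1-z)\xi}\leq1$. For $\xi\leq2$ this follows from
$ze^{1-z}\leq1$, and for $\xi\geq7$ it is trivial. In between, the maximum over
$z$ is $4(1-\xi/7)e^{\xi-2}/\xi^2$. This equals 1 at $\xi=2$, and 0.94 at its
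only interior maximum, $\xi=4+\sqrt2$.

Hence $K_h\geq(2a_*h(y,0)-\sigma/7)\,r/(1+r)$. We take $\sigma\leq112$ mb, above
the central value of either experiment, and integrate (\ref{mix}):
\begin{equation}
\label{general}
\sigma(y_2)-\sigma(y_1)\geq
\left(4.57+34.7\,\log\frac{1+1.595\,r_1}{1+r_1}\right)\mbox{mb}.
\end{equation}
For $r_1=1.42$ this is about 15 mb, three standard deviations above
(\ref{data}). At 95\% CL we obtain $r_1<0.78$, or $H_p/S_p<10^{-3}$, for all
these form factors and slopes.

Three possibilities escape our limits on $H_p$. The first is an almost point-like
hard pomeron: for $\beta_h$ below about 0.9 GeV$^{-2}$ one has $q<1$, and
(\ref{rstar}) does not apply. The second is a hard term damped separately from
the soft one, for which only (\ref{mix}) holds. The unitarised fit of \cite{CMSL}
is of this type. It is equivalent to $h=\chi_o+\chi_h/(1+\chi_h/U)$ with
$U\approx0.04$, so it stops the hard term at 4\% of the black-disk limit while
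leaving the soft one untouched. The third is a scheme that is non-local in $b$ or
depends explicitly on $s$, as when pomerons interact with each other.

In conclusion, the hard pomeron can be tested at the LHC without knowing how the
sum of the two poles is unitarised. With the radii and slopes of \cite{CMSL}, the
whole range of proton couplings left open in \cite{review} is excluded for every
monotonic scheme, both by the rise of $\sigma_{tot}$ and by $\rho$. For concave
schemes, the upper end of that range remains excluded for a wide class of form
factors and for any slopes. We obtain no direct limit for pions or kaons.
However, if the coupling $H_\pi=0.28$ of \cite{CMSL} is kept, (\ref{main})
requires $H_\pi/H_p>18$ instead of about 3. This makes it difficult to attribute
the effect seen in meson data to a universal hard pole.

\end{document}
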